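\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem*{thmPR}{Theorem PR}
\newtheorem*{thm1}{Theorem 1}
\newtheorem*{thm2}{Theorem 2}

\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{problem}[theorem]{Problem}

\def\er{\mathbb R}
\def\H{\mathcal H}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\title{An Elementary Proof Of A Removability Theorem For Convex Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{26B25, 52A41}
\keywords{Locally convex function, separately convex function, $c$-removable set, intervally thin set, contact set}
\begin{abstract}
Pokorn\'y and Rmoutil proved that a compact set in $\er^d$ is removable for continuous convex functions if it is intervally thin in $d$ independent directions and has $\sigma$-finite $(d-1)$-dimensional measure. They used this to answer a question of Tabor and Tabor. We give a short proof which consists in adding three inequalities for maximum points, and which only needs the set to be closed and Lebesgue null. We then derive the answer to the question in full. The proof also shows that the Cantor dust is removable.
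\end{abstract}
\maketitle

\section{Introduction}
This note is motivated by the article \cite{PR} of Pokorn\'y and Rmoutil on sets which can be ignored when one checks the convexity of a function. The notions involved come from \cite{TT} and \cite{PR}.

\begin{definition}
Let $M\subset\er^d$ be closed. Say that a segment $[a,b]$ \emph{can be moved off $M$} if there are $a_k\to a$ and $b_k\to b$ with $[a_k,b_k]\cap M=\emptyset$ for all $k$. The set $M$ is \emph{intervally thin} if all segments can be moved off it, and \emph{intervally thin in a direction $v$} if all segments parallel to $v$ can. It is \emph{$c$-removable} if each continuous $f:\er^d\to\er$ which is locally convex outside $M$ is convex.
\end{definition}

Jacek Tabor and J\'ozef Tabor \cite{TT} showed that locally convex functions extend uniquely across closed intervally thin sets, and asked whether these are the only closed sets with that property. The main achievement of \cite{PR} is a negative answer, which rests on the following criterion \cite[Theorem~1]{PR}.

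\begin{thmPR}
A compact subset of $\er^d$ of $\sigma$-finite $\H^{d-1}$ measure is $c$-removable provided it is intervally thin in $d$ linearly independent directions.
\end{thmPR}

The original proof uses the Besicovitch--Federer structure theorem and the integralgeometric measure to find lines meeting the set in countably many points. These points are removed by a lemma going back to \v Sver\'ak and a transfinite Cantor--Bendixson argument. A slicing theorem and an induction on the dimension complete the proof. We need none of these tools, and we obtain a stronger statement.

\begin{thm1}
Let $M\subset\er^d$ be closed, Lebesgue null, and intervally thin in $d$ linearly independent directions. Let $V\subset\er^d$ be open and convex. If $f:V\to\er$ is continuous on $V$ and locally convex on $V\setminus M$, then $f$ is convex. In particular, $M$ is $c$-removable.
\end{thm1}

A set of $\sigma$-finite $\H^{d-1}$ measure is Lebesgue null, so Theorem~1 contains Theorem~PR. Since $V$ may be any ball, the answer to the question of Tabor and Tabor \cite[Example~4.2 and Remark~4.3]{PR} follows without a separate localization.

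\begin{thm2}
Let $C$ be the Cantor ternary set, $H:[0,1]\to[0,1]$ the Cantor function, and $K=\{(x,H(x)):x\in C\}$. For every open $U\subset\er^2$, every locally convex function on $U\setminus K$ has exactly one locally convex extension to $U$. However, $K$ is not intervally thin.
\end{thm2}

The idea behind Theorem~1 is as follows. If $f$ is not convex, then a suitable quadratic perturbation $u$ of $f$ has a local maximum, and can have local maxima only in $M$. For small $p$, the tilted function $u(x)+p\cdot x$ also has a local maximum at some $x_p\in M$. Convexity of $f$ in $d$ directions forces $x_p$ to move at least proportionally to $p$. Hence the points $x_p$ cannot fit into a null set.

Tilting a function and measuring the set of its maximum points is the classical method of Alexandrov, Bakelman and Pucci, which also underlies the lemmas of Jensen and S\l odkowski. For versions based on a Lipschitz map defined on that set, see \cite{HL} and \cite{IS}. Caffarelli, Li and Nirenberg \cite{CLN} applied the method to removable singularities. The work closest to ours is that of S.~Dinew and \.Z.~Dinew \cite{DD}, who adapted \cite{CLN} to prove that a subharmonic function which is plurisubharmonic outside a closed null set is plurisubharmonic. Although we have not seen it remarked, Theorem~1 can also be deduced from their result, applied in suitable coordinates to $x+iy\mapsto f(x)$. That route depends on the Alexandrov--Bakelman--Pucci estimate for viscosity supersolutions \cite[Theorem~3.2]{CC}, and through it on the $C^{1,1}$ regularity of convex envelopes and the area formula. Our contribution is the observation that here all of this can be replaced by the sum of the three inequalities \eqref{three}. The proof involves no derivatives, envelopes or regularization.

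Theorem~1 is proved in Section~3 and Theorem~2 in Section~4. Section~5 is not needed for either. There we note that the Cantor dust is $c$-removable, which answers \cite[Problem~6.3]{PR}, and we give a short proof of \cite[Theorem~2]{PR}, which shows that the assumption on the measure cannot be dropped. The separate planar criterion \cite[Proposition~1]{PR}, which admits some sets of positive measure, is neither used nor reproved here.

\section{Notation and basic facts}
We write $x\cdot y$ and $|x|$ for the Euclidean inner product and norm, $B(x,r)$ for an open ball, $e_1$ for the first coordinate vector, and $\H^k$ for the $k$-dimensional Hausdorff measure. A function on an open set is \emph{locally convex} if it is convex on some ball around each point. It is \emph{convex in a direction $v$} if it is convex on each segment parallel to $v$ in its domain.

We use two textbook facts. First, a locally convex function is locally Lipschitz and is convex on each segment in its domain. Second, a Lipschitz map from a null subset of $\er^d$ into $\er^d$ has a null image, as one sees by covering the set with cubes of small total volume.

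\section{Separately convex functions}

\begin{lemma}\label{main}
Let $V\subset\er^d$ be open and convex, and let $M\subset\er^d$ be a closed null set. Suppose that $f:V\to\er$ is continuous, convex in $d$ linearly independent directions, and locally convex on $V\setminus M$. Then $f$ is convex.
\end{lemma}

\begin{proof}
The case $d=1$ is trivial. Let $d\geq2$ and suppose that $f$ is not convex. The hypotheses are preserved when we change variables affinely, add an affine function to $f$, or multiply $f$ by a positive number. So we may assume that
$$
[-e_1,e_1]\subset V,\qquad f(\pm e_1)=0,\qquad f(z)=4\ \text{ for some } z\in[-e_1,e_1].
$$
Let $n_1,\dots,n_d$ be unit vectors giving the directions of convexity in the new coordinates. They form a basis, so there is $\kappa>0$ with $\max_i|w\cdot n_i|\geq\kappa|w|$ for all $w\in\er^d$.

Take $r>0$ so small that the cylinder $D=\{(t,y)\in\er\times\er^{d-1}:|t|\leq1,\ |y|\leq r\}$ lies in $V$ and $f<1$ on its two bases. Then take $N\geq1$ so large that
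$$
u(t,y):=f(t,y)+t^2-N|y|^2
$$
is less than $2$ on the lateral surface of $D$. Now $u<2$ on all of $\partial D$, while $u(z)\geq4$. The compact set $E=\{x\in D:u(x)\geq2\}$ thus lies in the interior of $D$. Fix $\rho>0$ such that $\rho\diam D\leq2$ and $B(x,\rho)\subset D$ for all $x\in E$.

For each $p\in B(0,\rho)$ choose a point $x_p$ at which $u(x)+p\cdot x$ attains its maximum over $D$. That is,
\begin{equation}\label{max}
u(x)-u(x_p)\leq p\cdot(x_p-x)\qquad\text{for all }x\in D.
\end{equation}
Taking $x=z$ gives $u(x_p)\geq2$, so $x_p\in E$. Moreover, $x_p\in M$. Otherwise $f$ would be convex near $x_p$, and the term $t^2$ would make $u(x)+p\cdot x$ strictly convex in the direction $e_1$ near an interior maximum point.

Let $p,q\in B(0,\rho)$ be distinct and put $w=q-p$. Choose $i$ with $|w\cdot n_i|\geq\kappa|w|$ and set
$$
h:=\frac{w\cdot n_i}{4N}\,n_i.
$$
Then $|h|<\rho$, so $x_p\pm h\in D$. By \eqref{max},
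\begin{equation}\label{three}
\begin{aligned}
u(x_p-h)-u(x_p)&\leq p\cdot h,\\
u(x_p+h)-u(x_q)&\leq q\cdot(x_q-x_p-h),\\
u(x_q)-u(x_p)&\leq p\cdot(x_p-x_q).
\end{aligned}
\end{equation}
The sum of these inequalities is
$$
u(x_p+h)+u(x_p-h)-2u(x_p)\leq w\cdot(x_q-x_p)-w\cdot h.
$$
The left-hand side is at least $-2N|h|^2$. Indeed, the quadratic $t^2-N|y|^2$ contributes at least this much, and the contribution of $f$ is non-negative because $h$ is parallel to $n_i$. Therefore
$$
|w|\,|x_q-x_p|\geq w\cdot h-2N|h|^2=\frac{(w\cdot n_i)^2}{8N}\geq\frac{\kappa^2}{8N}|w|^2,
$$
that is, $|q-p|\leq 8N\kappa^{-2}|x_q-x_p|$. So $x_p\mapsto p$ is a well-defined Lipschitz map of a subset of the null set $M$ onto the ball $B(0,\rho)$, a contradiction.
\end{proof}

It remains to add the observation, made in \cite{PR}, that thinness in a direction gives convexity in that direction.

\begin{proof}[Proof of Theorem~1]
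Let $[a,b]\subset V$ be parallel to one of the $d$ given directions. Take $a_k\to a$ and $b_k\to b$ with $[a_k,b_k]\cap M=\emptyset$. For large $k$ the segment $[a_k,b_k]$ lies in $V\setminus M$, so $f$ is convex on it. By continuity, $f$ is convex on $[a,b]$. Now apply Lemma~\ref{main}.
\end{proof}

\section{Extensions of locally convex functions}
To apply Theorem~1 to a function defined only outside $M$, we must first extend it continuously. The next statement is \cite[Lemma~4.1]{PR}, which refines \cite[Theorem~3.1]{TT}. We use the same comparison of slopes as \cite{PR}, arranged as a direct estimate.

\begin{lemma}\label{ext}
Let $v$ be a unit vector. Let $M\subset\er^d$ be a closed set which is intervally thin in the direction $v$ and contains no non-degenerate segment parallel to $v$. If $U\subset\er^d$ is open, then each locally convex $f:U\setminus M\to\er$ has a unique continuous extension to $U$.
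\end{lemma}

\begin{proof}
Since $U\setminus M$ is dense in $U$, it suffices to show that $f$ has a finite limit at each $z\in U$. We may assume that $U$ is a ball centred at $z$. The set $T=\{t\in\er:z+tv\notin M\}$ is dense in $\er$. Hence there are $\alpha<0<\beta$ and $\delta,L>0$ such that the balls $B(z+\alpha v,\delta)$ and $B(z+\beta v,\delta)$ lie in $U\setminus M$ and $f$ is $L$-Lipschitz on each of them.

On a segment which joins these balls and misses $M$, the function $f$ is convex and has slopes in $[-L,L]$ near both ends. So it is $L$-Lipschitz on the whole segment. For $x\in B(z,\delta)$, the segment $[x+\alpha v,x+\beta v]$ is a limit of such segments. As $f$ is continuous on $U\setminus M$, we get
$$
|f(x)-f(x+tv)|\leq Lt\qquad\text{if } x\in B(z,\delta),\quad 0<t<\beta,\quad x,\,x+tv\notin M.
$$
Fix $t\in T\cap(0,\beta)$. As $x\to z$, the point $x+tv$ is eventually outside $M$ and $f(x+tv)\to f(z+tv)$. Thus the oscillation of $f$ at $z$ is at most $2Lt$. Since $t$ can be arbitrarily small, the limit exists.
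\end{proof}

The set $K$ is the ``Holey Devil's Staircase'' of \cite{PR}, and the argument below that it is not intervally thin is also taken from there.

\begin{proof}[Proof of Theorem~2]
The set $K$ is compact and meets each vertical line at most once, so it is null. It misses the line $x=s$ whenever $s\notin C$. It misses the line $x+y=s$ whenever $s\notin\psi(C)$, where $\psi(x)=x+H(x)$. Both $C$ and $\psi(C)$ are nowhere dense, because $\psi$ is a homeomorphism of $[0,1]$ onto $[0,2]$. Hence $K$ is intervally thin in two independent directions.

By Lemma~\ref{ext} with $v=(0,1)$, a locally convex function on $U\setminus K$ has a unique continuous extension to $U$. By Theorem~1, this extension is convex on every ball in $U$. There is no other locally convex extension, as locally convex functions are continuous.

Finally, let $a\in B((-1,\frac13),\frac16)$ and $b\in B((2,\frac23),\frac16)$. The part of $[a,b]$ over $[0,1]$ is the graph of a strictly increasing affine function $\ell$ with values in $(0,1)$. The function $H-\ell$ is negative at $0$ and positive at $1$, so it has a largest zero $s\in(0,1)$ and is positive on $(s,1]$. If $s\notin C$, then $H$ is constant near $s$, so $H-\ell$ is negative just to the right of $s$, which is false. Thus $(s,H(s))\in K\cap[a,b]$ for all such $a$ and $b$, and $K$ is not intervally thin.
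\end{proof}

\section{Two examples}
Together, the following examples show that a product of two closed nowhere dense subsets of $\er$ is $c$-removable exactly when it is null.

\begin{example}
If $A,B\subset\er$ are closed and nowhere dense and one of them is null, then $A\times B$ is $c$-removable. In particular, the Cantor dust $C\times C$ is $c$-removable.
\end{example}

\begin{proof}
The set $A\times B$ is null. It misses a dense family of vertical lines and a dense family of horizontal lines, so Theorem~1 applies.
\end{proof}

The second example is \cite[Theorem~2]{PR}. As in that paper, we add convex functions of $x$ and of $y$ to $-xy$.

\begin{example}
If $A,B\subset\er$ are closed and neither is null, then $A\times B$ is not $c$-removable.
\end{example}

\begin{proof}
After a translation, $0$ is a Lebesgue density point of both sets. For $S\in\{A,B\}$ put
$$
g_S(x):=\frac32\int_0^x\!\int_0^s \mathbf 1_{\er\setminus S}(\tau)\,d\tau\,ds.
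$$
Then $g_S$ is convex, $g_S(x)=o(x^2)$ as $x\to0$, and $g_S(x)-\frac34x^2$ is locally affine outside $S$. Let
$$
f(x,y):=\tfrac14(x^2+y^2)-xy+g_A(x)+g_B(y).
$$
Near a point with $x\notin A$, the function $f$ differs from $(x-\frac y2)^2+g_B(y)$ by an affine function, and so it is convex there. The case $y\notin B$ is symmetric. But $f(t,t)=-\frac12t^2+o(t^2)$ as $t\to0$, so $f$ is not convex.
\end{proof}

\section{Open problems}
We do not settle the following two questions from \cite{PR}, but Lemma~\ref{main} bears on both.

\begin{problem}
Must a closed, totally disconnected null set in the plane be $c$-removable?
\end{problem}

A function witnessing a negative answer cannot be convex in two independent directions.

\begin{problem}
Can a planar continuum with more than one point be $c$-removable?
\end{problem}

For a null continuum, such as the Koch curve considered in \cite{PR}, it is enough to prove that continuous functions which are locally convex outside it are convex in two independent directions. No information on the cardinality of its intersections with lines is required.

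\end{document}
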